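\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\forces}{\Vdash}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Col}{Col}

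\title{Chang's Conjectures with Squares of Optimal Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a theorem of Neeman and Susice \cite{NS}, we show that for any regular uncountable $\lambda$, an $\omega_1$-Erd\H{o}s cardinal above $\lambda$ is enough to force $(\lambda^+,\lambda)\chang(\omega_1,\omega)$ together with $\square_{\lambda,2}$. This can be done for all such $\lambda$ at once, and the resulting theory is equiconsistent with a proper class of $\omega_1$-Erd\H{o}s cardinals.

We also show that there are no further cases: if $\kappa$ is uncountable or $\lambda$ is singular, then $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ refutes even $\square_{\lambda,<\cf\lambda}$. Relative to large cardinals, the bound $\cf\lambda$ is optimal.
\end{abstract}

\section{Introduction}

For infinite cardinals $\kappa<\lambda$, the transfer property $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ says that every structure on $\lambda^+$ in a countable language has an elementary substructure of size $\kappa^+$ which meets $\lambda$ in a set of size $\kappa$. Chang's Conjecture is the instance $(\omega_2,\omega_1)\chang(\omega_1,\omega)$. Every instance contradicts Jensen's $\square_\lambda$ (see \cite{Tod}). In contrast, Sakai \cite{Sakai} forced Chang's Conjecture together with Schimmerling's $\square_{\omega_1,2}$, starting from a measurable cardinal. Neeman and Susice \cite{NS} reduced his hypothesis to an $\omega_1$-Erd\H{o}s cardinal, which is the exact strength by \cite{DJK}.

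For uncountable $\kappa$ the known results are negative. Sakai \cite{Sakai} showed that $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ then refutes $\square_{\lambda,\kappa}$, provided that $\lambda^{<\lambda}=\lambda$ or that $\lambda$ is a suitable finite successor of $\kappa<\aleph_{\omega_1}$. Neeman and Susice showed that it always refutes $\square_{\lambda,\omega}$. They also obtained the failure of $\square_{\lambda,\tau}$ for infinite $\tau\le\kappa$ when $\lambda^\tau=\lambda$, and when only countably many cardinals lie between $\kappa$ and $\lambda$. These results do not address widths above $\kappa$, or the case where $\kappa=\omega$ and $\lambda>\omega_1$. They suggest the following:

\begin{question}
Given $\kappa<\lambda$, what is the least $\mu$ for which $\square_{\lambda,\mu}$ is compatible with $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$?
\end{question}

Our main result finds the whole range of the Neeman--Susice consistency theorem, and bounds the width from below outside that range.

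\begin{theorem}\label{main}
Let $\kappa<\lambda$ be infinite cardinals.
\begin{enumerate}[(I)]
\item If $\kappa=\omega$ and $\lambda$ is regular, then from an $\omega_1$-Erd\H{o}s cardinal above $\lambda$ one can force $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ together with $\square_{\lambda,2}$, adding no sequences of length less than $\lambda$.
\item If $\kappa>\omega$ or $\lambda$ is singular, then $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ refutes $\square_{\lambda,<\cf\lambda}$.
\item If $\cf\lambda\le\cf\kappa$, then $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ refutes $\square_{\lambda,\lambda}$.
\end{enumerate}
\end{theorem}

Part (I) is proved in Section \ref{sec:con}. Corollaries \ref{global} and \ref{equicon} give the global version and the exact consistency strengths. As in Sakai's construction, we first collapse the large cardinal and then add the square sequence by initial segments. The collapse is Silver's (see \cite{KM}), and the use of Erd\H{o}s indiscernibles follows \cite{DL,NS}. The idea of spending the second club on a thread for the master condition is taken from \cite{Sakai,NS}.

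Parts (II) and (III) are proved in Section \ref{sec:zfc}. Part (II) needs no cardinal arithmetic. It shows, for example, that $(\aleph_4,\aleph_3)\chang(\aleph_2,\aleph_1)$ refutes $\square_{\omega_3,\omega_2}$, where \cite{NS} gives $\square_{\omega_3,\omega_1}$, and that $(\aleph_{\omega_2+1},\aleph_{\omega_2})\chang(\aleph_1,\aleph_0)$ refutes $\square_{\aleph_{\omega_2},\omega_1}$. Part (III) combines known arguments of Shelah (see \cite{FM} and \cite[Section 2]{EH2}) and is included to complete the list of cases.

For regular $\lambda$, part (II) is optimal. Indeed GCH implies $\square_{\lambda,\lambda}$ for regular $\lambda$, and Eskew and Hayut obtained from a huge cardinal a model of GCH in which $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ holds for all regular $\lambda$ and infinite $\kappa<\lambda$ (see \cite{EH1,EH2}). In Section \ref{sec:sharp} we show that (II) is also optimal in the remaining case $\cf\kappa<\cf\lambda<\lambda$, both for $\kappa<\cf\lambda$ and for $\kappa>\cf\lambda$. We do this by constructing models for particular families of pairs $(\kappa,\lambda)$, and make no claim about every individual pair. One model satisfies $(\aleph_{\omega_2+1},\aleph_{\omega_2})\chang(\aleph_1,\aleph_0)$ and $\square_{\aleph_{\omega_2},\omega_2}$. Another satisfies $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ and $\square_{\lambda,\omega_1}$ with $\kappa$ uncountable. Thus, for uncountable $\kappa$, Sakai's conclusion that $\square_{\lambda,\kappa}$ fails holds in ZFC unless $\cf\kappa<\cf\lambda\le\kappa$ (Corollary \ref{sakai}), and this exception cannot be removed (Corollary \ref{exception}).

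\section{The Consistency of $(\lambda^+,\lambda)\chang(\omega_1,\omega)$ and $\square_{\lambda,2}$ for Regular $\lambda$}
\label{sec:con}

\subsection{Preliminaries}

Limit ordinals are nonzero. For a set of ordinals $X$, we write $\Lim X$ for the set of limit ordinals $\alpha<\sup X$ with $\sup(X\cap\alpha)=\alpha$, and $\overline X$ for the set of suprema of nonempty subsets of $X$. Note that $|\overline X|=|X|$. The letter $\chi$ denotes a sufficiently large regular cardinal. All languages are countable.

By the usual argument with Skolem functions, each of the following is equivalent to $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$.
\begin{itemize}
\item For every $h\colon(\lambda^+)^{<\omega}\to\lambda^+$ there is $X\subseteq\lambda^+$ closed under $h$ with $|X|=\kappa^+$ and $|X\cap\lambda|=\kappa$.
\item Every element of $H(\chi)$ belongs to some $M\prec H(\chi)$ with $|M\cap\lambda^+|=\kappa^+$ and $|M\cap\lambda|=\kappa$.
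\end{itemize}

\begin{defn}[\cite{Sch}]
A sequence of sets $\cC_\alpha$, indexed by an initial segment of the limit ordinals, is \emph{coherent} if each $\cC_\alpha$ is a nonempty family of clubs in $\alpha$, and $C\cap\beta\in\cC_\beta$ whenever $C\in\cC_\alpha$ and $\beta\in\Lim C$. The principle $\square_{\lambda,<\mu}$ asserts that there is a coherent sequence of length $\lambda^+$ in which all clubs have order type at most $\lambda$ and all $\cC_\alpha$ have size less than $\mu$. We write $\square_{\lambda,\mu}$ for $\square_{\lambda,<\mu^+}$, and $\square_\lambda$ for $\square_{\lambda,1}$.
\end{defn}

A poset is \emph{$\nu$-strategically closed} if, when two players take turns building a descending sequence, the player who moves at even stages (including limits) has a strategy which provides a move at every such stage below $\nu$. This property is preserved by iterations with full support; see \cite{Cum}.

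We use Baumgartner's definition of Erd\H{o}s cardinals. The cardinal used in \cite{NS} is the least one which satisfies it.

\begin{defn}[\cite{Bau}]
An inaccessible cardinal $\eta$ is \emph{$\omega_1$-Erd\H{o}s} if for every club $C\subseteq\eta$, every regressive $f\colon[C]^{<\omega}\to\eta$ has a homogeneous set of order type $\omega_1$.
\end{defn}

\begin{lem}[See \cite{DJK,DL}]\label{indisc}
Let $\eta$ be $\omega_1$-Erd\H{o}s and let $\cH=\langle V_\eta,\in,\lhd,\dots\rangle$, where $\lhd$ well-orders $V_\eta$. There is $I\subseteq\eta$ of order type $\omega_1$ such that every $\gamma\in I$ is inaccessible, $V_\gamma\prec\cH$, and $I\setminus\gamma$ is a set of indiscernibles for $\cH$ with parameters from $V_\gamma$.
\end{lem}

We refer to the last property as \emph{remarkability}.

\begin{lem}[Folklore]\label{hull}
Let $\cH$ and $I$ be as above, let $\langle\gamma_\xi:\xi<\omega_1\rangle$ enumerate $I$ in increasing order, and let $M$ be the Skolem hull of $I$ in $\cH$. Then each $M\cap V_{\gamma_\xi}$ is countable, and $M\cap V_{\gamma_\xi}=\bigcup_{\zeta<\xi}M\cap V_{\gamma_\zeta}$ for limit $\xi$.
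\end{lem}

\begin{proof}
Write $x\in M\cap V_{\gamma_\xi}$ as $\tau(\vec a,\vec b)$, where $\tau$ is a Skolem term and $\vec a$, $\vec b$ are increasing tuples from $I\cap\gamma_\xi$ and $I\setminus\gamma_\xi$. Let $\vec b'$ be any increasing tuple from $I$ which lies above $\vec a$ and has the length of $\vec b$. Take a third such tuple $\vec b''$ above both. Remarkability gives $x=\tau(\vec a,\vec b'')$, so indiscernibility gives $\tau(\vec a,\vec b')=\tau(\vec a,\vec b'')=x$. We may always choose $\vec b'$ below $\gamma_{\xi+\omega}$, which proves the first assertion. For limit $\xi$ we may choose it below $\gamma_\xi$, which proves the second.
\end{proof}

The next lemma is due to Foreman in the case of closed forcing (see \cite{EH1}).

\begin{lem}\label{closed}
The property $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ is preserved by $\lambda^+$-strategically closed forcing.
\end{lem}

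\begin{proof}
Let $\dot h$ name a function $(\lambda^+)^{<\omega}\to\lambda^+$. Below any condition there is a descending sequence $\langle r_\alpha:\alpha<\lambda^+\rangle$ such that $r_\alpha$ decides $\dot h\res\alpha^{<\omega}$. The decisions form a function $h$ in the ground model. Let $X$ witness the transfer property for $h$. Since $\kappa^+\le\lambda$, we have $X\subseteq\alpha$ for some $\alpha<\lambda^+$, and $r_\alpha$ forces that $X$ is closed under $\dot h$.
\end{proof}

\subsection{The Poset}\label{sec:poset}

Fix a regular uncountable $\lambda$ and an inaccessible $\eta>\lambda$. The Silver collapse $\bC$ consists of the functions $p$ such that:
\begin{enumerate}[(1)]
\item $\dom p$ is a subset of the interval $(\lambda,\eta)$ of size at most $\lambda$.
\item Each $p(\gamma)$ is a sequence of elements of $V_\gamma$.
\item The lengths of these sequences have a common bound below $\lambda$.
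\end{enumerate}
It is ordered by coordinatewise end-extension, and is closed under descending sequences of length less than $\lambda$. For inaccessible $\gamma\in(\lambda,\eta]$, the poset $\bC_\gamma=\bC\cap V_\gamma$ is a factor of $\bC$, has the $\gamma$-c.c., and forces $\gamma=\lambda^+$. By the chain condition, each $\bC_\gamma$-name for an element of $H(\gamma)$ is equivalent to a name in $V_\gamma$. For generic $G\subseteq\bC$ we put $G_\gamma=G\cap\bC_\gamma$.

The poset $\bS$ consists of the coherent sequences $s$ such that:
\begin{enumerate}[(1)]
\item $\dom s$ is the set of limit ordinals $\le\ell(s)$, where $\ell(s)<\lambda^+$ is zero or a limit.
\item All clubs in $s$ have order type at most $\lambda$.
\item $|s(\alpha)|\le2$ for all $\alpha$, and $|s(\alpha)|=1$ if $\cf\alpha>\omega$.
\end{enumerate}
It is ordered by end-extension. If $u$ is a coherent sequence indexed by the limit ordinals below a limit $\delta$, a \emph{thread} through $u$ is a club $C\subseteq\delta$ of order type at most $\lambda$ with $C\cap\alpha\in u(\alpha)$ for all $\alpha\in\Lim C$.

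The poset $\bS$ is $(\lambda+1)$-strategically closed. At successor stages the even player makes a proper extension. At a limit stage she takes the union of the earlier moves $s$ and puts the set of all their lengths $\ell(s)$ on top; by induction this set is a thread. So $\bS$ adds no $\lambda$-sequences. It follows by induction on $\alpha<\lambda^+$ that the conditions with $\ell(s)\ge\alpha$ are dense, and therefore $\bS$ forces $\square_{\lambda,2}$.

If we require $|s(\alpha)|=1$ everywhere, we get Jensen's poset $\bJ_\lambda$. For every uncountable $\lambda$, regular or not, the same argument shows that it is $(\lambda+1)$-strategically closed and forces $\square_\lambda$.

Our forcing is $\bP=\bP(\lambda,\eta)=\bC*\dot\bS$. We take its conditions to be the pairs $(p,\dot s)\in V_\eta$ such that $p\in\bC$, $\dot s$ is a $\bC$-name, and $p\forces\dot s\in\dot\bS$. It is $\lambda$-strategically closed and forces $\eta=\lambda^+$ and $\square_{\lambda,2}$. For inaccessible $\gamma\in(\lambda,\eta)$ we have
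\[
\bS^{V[G_\gamma]}=\bS^{V[G]}\cap H(\gamma)^{V[G_\gamma]},
\]
so the suborder $\bP_\gamma=\bP\cap V_\gamma$ is just $\bP(\lambda,\gamma)$.

To pass from $\bP_\gamma$ to $\bP_{\gamma'}$ for $\gamma'>\gamma$, we will read the collapsing function at coordinate $\gamma$ as a list of instructions for building a condition of $\bS$.

\begin{defn}\label{run}
Let $\langle x_i:i<\nu\rangle$ be any sequence, with $\nu\le\lambda+1$. Its \emph{run} is the following strictly descending sequence $\langle t_i:i<\nu\rangle$ in $\bS$. Put $u_i=\bigcup_{k<i}t_k$.
\begin{enumerate}[(a)]
\item Suppose $i$ is zero or a successor, so that $u_i\in\bS$. If $x_i\in\bS$ properly extends $u_i$, let $t_i=x_i$. Otherwise let $\ell=\ell(u_i)$, and let $t_i$ extend $u_i$ by $t_i(\ell+\omega)=\{[\ell,\ell+\omega)\}$.
\item Suppose $i$ is a limit. Let $E_i=\{\ell(t_k):k<i\}$ and $\ell=\sup E_i$. Let $t_i$ extend $u_i$ by $t_i(\ell)=\{E_i,x_i\}$ if $\cf i=\omega$ and $x_i$ is a thread through $u_i$, and by $t_i(\ell)=\{E_i\}$ otherwise.
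\end{enumerate}
\end{defn}

In (b), the set $E_i$ is a thread through $u_i$, because its limit points are the ordinals $\ell(t_k)$ for limit $k<i$, and $E_i\cap\ell(t_k)=E_k$. So each $t_i$ is a condition.

Let $\gamma<\gamma'$ be inaccessibles in $(\lambda,\eta)$. A generic $G\subseteq\bC$ adds a function $f_\gamma\colon\lambda\to V_\gamma$ at coordinate $\gamma$. Let $x_i$ be the interpretation of $f_\gamma(i)$ by $G_\gamma$, with $x_i=\emptyset$ if $i=\lambda$ or $f_\gamma(i)$ is not a $\bC_\gamma$-name. Let $\langle t^\gamma_i:i\le\lambda\rangle$ be the run of $\langle x_i:i\le\lambda\rangle$.

For $i<\lambda$, the condition $t^\gamma_i$ is computed in $V[G_\gamma]$ from $f=f_\gamma\res(i+1)\in V_\gamma$, and belongs to $\bS^{V[G_\gamma]}$. For each $f\colon i+1\to V_\gamma$ with $i<\lambda$, fix a $\bC_\gamma$-name $\dot t_f\in V_\gamma$ for the result of this computation. The last term $t^\gamma_\lambda$ belongs to $\bS^{V[G_{\gamma'}]}$, and we fix a name $\dot s_\gamma\in V_{\gamma'}$ for it. Now set
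\[
\bQ=\bQ_{\gamma,\gamma'}=\{(p,\dot s)\in\bP_{\gamma'}: p(\gamma)\text{ has successor length and }p\forces\dot s\le\dot s_\gamma\},
\]
and define $\pi=\pi_{\gamma,\gamma'}\colon\bQ\to\bP_\gamma$ by $\pi(p,\dot s)=(p\res\gamma,\dot t_{p(\gamma)})$.

\begin{lem}\label{proj}
The map $\pi$ has the following properties.
\begin{enumerate}[(a)]
\item It is order preserving, its range is dense in $\bP_\gamma$, and $q\le\pi(q)$ for all $q\in\bQ$.
\item Suppose $q\in\bQ$, $r\le\pi(q)$ in $\bP_\gamma$, and $D$ is dense in $\bP_{\gamma'}$. Then there is $q'\le q$ in $\bQ$ which extends an element of $D$ and satisfies $\pi(q')\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
Since runs are descending, $\pi$ preserves order and $q\le\pi(q)$. If $r=(p',\dot s')\in\bP_\gamma$, then $\pi$ maps $(p'\cup\{(\gamma,\langle\dot s'\rangle)\},\dot s_\gamma)$ to a condition below $r$. This proves (a).

For (b), write $q=(p,\dot s)$ and $r=(p',\dot s')$. Obtain $p''$ from $p$ by replacing $p\res\gamma$ with $p'$ and appending $\dot s'$ to the sequence $p(\gamma)$. As $p'\forces\dot s'\le\dot t_{p(\gamma)}$, Definition \ref{run}(a) gives $p'\forces\dot t_{p''(\gamma)}\le\dot s'$. So $\pi(p'',\dot s)\le r$. Extend $(p'',\dot s)$ into $D$, and then extend once more so that coordinate $\gamma$ has successor length. The result is the required $q'$.
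\end{proof}

\subsection{The Proof}

\begin{theorem}\label{con}
If $\lambda$ is regular and uncountable and $\eta>\lambda$ is $\omega_1$-Erd\H{o}s, then $\bP(\lambda,\eta)$ forces $(\lambda^+,\lambda)\chang(\omega_1,\omega)$ and $\square_{\lambda,2}$.
\end{theorem}

\begin{corollary}\label{global}
Suppose there is a proper class of $\omega_1$-Erd\H{o}s cardinals. Then there is a class forcing extension satisfying ZFC and GCH in which $\square_{\lambda,2}$ holds for every uncountable $\lambda$, and $(\lambda^+,\lambda)\chang(\omega_1,\omega)$ holds for every regular uncountable $\lambda$.
\end{corollary}

\begin{proof}
Iterate along the ordinals, taking inverse limits at all limit stages. At stage $\alpha\ge1$ let $\lambda$ be the $\aleph_\alpha$ of the current model. If $\lambda$ is singular, force with $\bJ_\lambda$. If $\lambda$ is regular, force with $\bP(\lambda,\eta)$ for the least $\omega_1$-Erd\H{o}s $\eta>\lambda$. Such an $\eta$ exists because $\omega_1$-Erd\H{o}s cardinals are preserved by small forcing.

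In the model obtained after this step, the rest of the iteration is $\lambda^+$-strategically closed. As usual for iterations with increasingly closed tails, ZFC is preserved. Moreover $\lambda$ is the $\aleph_\alpha$ of the final model, and $\lambda^+$ and $\square_{\lambda,2}$ are preserved. For regular $\lambda$, the transfer property given by Theorem \ref{con} is preserved by Lemma \ref{closed}. Finally, if $\lambda=\mu^+$ then the collapse in $\bP(\lambda,\eta)$ forces $2^\mu=\mu^+$, and no subsets of $\mu$ are added later.
\end{proof}

By Theorem \ref{main}(II), no other instance of $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ can hold in such a model.

\begin{corollary}\label{equicon}
For each $1\le n<\omega$, the conjunction of $(\omega_{n+1},\omega_n)\chang(\omega_1,\omega)$ and $\square_{\omega_n,2}$ is equiconsistent with an $\omega_1$-Erd\H{o}s cardinal. The statement that $(\lambda^+,\lambda)\chang(\omega_1,\omega)$ and $\square_{\lambda,2}$ hold for all regular uncountable $\lambda$ is equiconsistent with a proper class of $\omega_1$-Erd\H{o}s cardinals.
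\end{corollary}

\begin{proof}
Theorem \ref{con} and Corollary \ref{global} give the upper bounds. For the lower bounds we may assume that there is no inner model with a measurable cardinal, since a measurable is an inaccessible limit of $\omega_1$-Erd\H{o}s cardinals. If $(\lambda^+,\lambda)\chang(\omega_1,\omega)$ holds, then every structure on $\lambda^+$ has an elementary substructure of order type $\omega_1$, that is, $\lambda^+$ is $\omega_1$-J\'onsson. By Mitchell's theorem \cite{Mit}, every $\omega_1$-J\'onsson cardinal is then $\omega_1^V$-Erd\H{o}s in the core model $K$, and so it is $\omega_1^K$-Erd\H{o}s there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{con}]
Let $\bar q\in\bP$, and let $\dot h$ name a function $\eta^{<\omega}\to\eta$. Let $\cH$ be the expansion of $\langle V_\eta,\in,\lhd\rangle$ by constants for $\lambda$ and $\bar q$, and by predicates for $\bP$ and its ordering, for the map $(\gamma,\gamma')\mapsto\pi_{\gamma,\gamma'}$, and for the relation ``$q\forces\dot h(a)=\beta$''. Take $I=\{\gamma_\xi:\xi<\omega_1\}$ and $M$ as in Lemmas \ref{indisc} and \ref{hull}. Then $|M\cap\eta|=\aleph_1$, and $M\cap\lambda$ is countable because $\lambda<\gamma_0$. It suffices to find an extension of $\bar q$ which forces that $M\cap\eta$ is closed under $\dot h$.

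Call a filter on $\bP_{\gamma_\xi}\cap M$ \emph{generic} if it meets every dense subset of $\bP_{\gamma_\xi}$ that belongs to $M$. There are only countably many such sets, by Lemma \ref{hull}. Write $\bQ_\xi$ and $\pi_\xi$ for $\bQ_{\gamma_\xi,\gamma_{\xi+1}}$ and $\pi_{\gamma_\xi,\gamma_{\xi+1}}$. Both belong to $M$.

\begin{claim}\label{filters}
There is an increasing sequence of generic filters $g_\xi\subseteq\bP_{\gamma_\xi}\cap M$, for $\xi<\omega_1$, with $\bar q\in g_0$ and with the following property. For each $\xi$ there is a descending sequence $\langle q^\xi_n:n<\omega\rangle$ in $\bQ_\xi\cap M$ which generates $g_{\xi+1}$, and whose image under $\pi_\xi$ generates $g_\xi$.
\end{claim}

\begin{proof}
Let $g_0$ be any generic filter containing $\bar q$.

Suppose that $g_\xi=\{r_n:n<\omega\}$ is given, and let $\langle D_n:n<\omega\rangle$ list the dense subsets of $\bP_{\gamma_{\xi+1}}$ in $M$. As $\pi_\xi$ has dense range, there is $q_0\in\bQ_\xi\cap M$ with $\pi_\xi(q_0)\in g_\xi$. Given $q_n\in\bQ_\xi\cap M$ with $\pi_\xi(q_n)\in g_\xi$, consider
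\[
\{\pi_\xi(q):q\in\bQ_\xi,\ q\le q_n,\text{ and $q$ extends an element of $D_n$}\}.
\]
This set is in $M$, and is dense below $\pi_\xi(q_n)$ by Lemma \ref{proj}(b). So it has an element in $g_\xi$ below $r_n$. Let $q_{n+1}\in M$ be a witness $q$ for that element. Put $q^\xi_n=q_n$, and let $g_{\xi+1}$ be the filter on $\bP_{\gamma_{\xi+1}}\cap M$ that these conditions generate. It is generic, and it contains $g_\xi$ since $q_{n+1}\le\pi_\xi(q_{n+1})\le r_n$.

For limit $\xi$ let $g_\xi=\bigcup_{\zeta<\xi}g_\zeta$. This is a filter on $\bP_{\gamma_\xi}\cap M$ by Lemma \ref{hull}. Suppose that $D\in M$ is a dense subset of $\bP_{\gamma_\xi}$. Write $D=\tau(\vec a,\gamma_\xi,\vec b)$ with $\vec a<\gamma_\xi<\vec b$ in $I$, and choose $\zeta<\xi$ with $\vec a<\gamma_\zeta$. By indiscernibility, $D'=\tau(\vec a,\gamma_\zeta,\vec b)$ is a dense subset of $\bP_{\gamma_\zeta}$. By remarkability, $D'=D\cap V_{\gamma_\zeta}$. Since $D'\in M$, the filter $g_\zeta$ meets $D'$, and hence $g_\xi$ meets $D$.
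\end{proof}

Let $g=\bigcup_{\xi<\omega_1}g_\xi$.

\begin{claim}\label{bound}
The filter $g$ has a lower bound in $\bP$.
\end{claim}

\begin{proof}
Let $\epsilon=\sup(M\cap\lambda)$. Then $\epsilon<\lambda$ and $\cf\epsilon=\omega$. Let $\delta=\sup I<\eta$ and $F=\overline I\cap\delta$. The set $F$ is a club in $\delta$ of order type $\omega_1$. Its limit points are the ordinals $\delta_\xi=\sup_{\zeta<\xi}\gamma_\zeta$ for limit $\xi<\omega_1$, and $\delta_\xi<\gamma_\xi$.

Let $p^*$ be the coordinatewise union of the first components of the conditions in $g$. Its domain has size at most $\aleph_1\cdot\lambda=\lambda$. For each $p\in\bC\cap M$ the lengths of the sequences $p(\gamma)$ have a bound in $M\cap\lambda$, so every $p^*(\gamma)$ has length at most $\epsilon$. By genericity of $g_{\xi+1}$, the length of $p^*(\gamma_\xi)$ is exactly $\epsilon$. Obtain $p^{**}\in\bC$ from $p^*$ by appending the check name of $F\cap\delta_\xi$ to $p^*(\gamma_\xi)$, for every limit $\xi$.

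Let $G\subseteq\bC$ be generic over $V$ with $p^{**}\in G$. The conditions $\dot s^G$ for $(p,\dot s)\in g$ form a chain in $\bS$; let $u$ be their union. Those which come from $g_\zeta$ have length below $\gamma_\zeta$, and by genericity one which comes from $g_{\zeta+1}$ has length above $\gamma_\zeta$. So $u$ is a coherent sequence of length $\delta$, and for limit $\xi$,
\[
u\res\delta_\xi=\bigcup\{\dot s^G:(p,\dot s)\in g_\xi\}=\bigcup_{i<\epsilon}t^{\gamma_\xi}_i .
\]
For the second equality, recall that the conditions $\pi_\xi(q^\xi_n)$ generate $g_\xi$. The second component of $\pi_\xi(q^\xi_n)$ evaluates to $t^{\gamma_\xi}_{i_n}$, where $i_n+1$ is the length of the sequence that $q^\xi_n$ has at coordinate $\gamma_\xi$. The ordinals $i_n$ are cofinal in $\epsilon$ because the $q^\xi_n$ generate $g_{\xi+1}$. We also have $t^{\gamma_\xi}_\epsilon\subseteq t^{\gamma_\xi}_\lambda\subseteq u$, since $q^\xi_0\in\bQ_\xi\cap g$.

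We show by induction on limit $\xi$ that $F\cap\delta_\xi\in u(\delta_\xi)$. The induction hypothesis says that $F\cap\delta_\xi$ is a thread through $u\res\delta_\xi=\bigcup_{i<\epsilon}t^{\gamma_\xi}_i$. By the choice of $p^{**}$, it is the instruction $x_\epsilon$ for the run at $\gamma_\xi$. So Definition \ref{run}(b) puts it into $t^{\gamma_\xi}_\epsilon(\delta_\xi)=u(\delta_\xi)$.

Thus $F$ is a thread through $u$, and $u\cup\{(\delta,\{F\})\}\in\bS$. If $\dot s^*\in V_\eta$ names this condition, then $(p^{**},\dot s^*)$ is a lower bound for $g$.
\end{proof}

Now let $a\in(M\cap\eta)^{<\omega}$, and choose $\xi$ with $a\in V_{\gamma_\xi}$. The set of conditions in $\bP_{\gamma_\xi}$ which decide $\dot h(a)$ belongs to $M$, and it is dense in $\bP_{\gamma_\xi}$ because $V_{\gamma_\xi}\prec\cH$. So some condition in $g$ decides $\dot h(a)$, and the value lies in $M$ by elementarity. The lower bound of Claim \ref{bound} therefore extends $\bar q$ and forces that $M\cap\eta$ is closed under $\dot h$.
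\end{proof}

\section{The Failure of Weak Squares in All Other Cases}
\label{sec:zfc}

Fix infinite cardinals $\kappa<\lambda$. Call $M\prec H(\chi)$ a \emph{Chang structure} if $\lambda\in M$, $|M\cap\lambda^+|=\kappa^+$ and $|M\cap\lambda|=\kappa$. For $\beta\in M\cap\lambda^+$ there is an injection of $\beta$ into $\lambda$ in $M$, so $|M\cap\beta|\le\kappa$. Hence $M\cap\lambda^+$ has order type $\kappa^+$, and $\delta=\sup(M\cap\lambda^+)$ is an ordinal below $\lambda^+$ of cofinality $\kappa^+$. Following \cite{NS}, for $\gamma<\delta$ we put $\gamma\up=\min((M\cap\delta)\setminus\gamma)$.

\begin{defn}
A set of ordinals $Y$ \emph{catches} $\gamma<\delta$ if $Y$ meets the interval $[\gamma,\gamma\up]$.
\end{defn}

The following lemma compares order types rather than cardinalities. This is what allows us to handle widths which are not contained in $M$.

\begin{lem}\label{catch}
Let $M$ be a Chang structure and let $A$ be unbounded in $\delta$. Then for all sufficiently large $\alpha<\delta$, no $Y\in M$ of size less than $\lambda$ catches every element of $A\cap\alpha$.
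\end{lem}

\begin{proof}
Let $\bar\lambda=\otp(M\cap\lambda)<\kappa^+$. The set $\{\gamma\up:\gamma\in A\}$ has order type $\kappa^+$. So for all large $\alpha$, the set $B=\{\gamma\up:\gamma\in A\cap\alpha\}$ has order type at least $\bar\lambda$.

Suppose that $Y\in M$ has size less than $\lambda$ and catches every $\gamma\in A\cap\alpha$. For such $\gamma$, the ordinal $\sup(Y\cap(\gamma\up+1))$ belongs to $M\cap[\gamma,\gamma\up]$, and so it equals $\gamma\up$. Thus $B\subseteq M\cap\overline Y$. But $\nu=\otp\overline Y$ belongs to $M\cap\lambda$, and the increasing enumeration of $\overline Y$ maps $M\cap\nu$ onto $M\cap\overline Y$. So $\otp B\le\otp(M\cap\nu)<\bar\lambda$, a contradiction.
\end{proof}

\begin{theorem}\label{zfc}
Assume $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$.
\begin{enumerate}[(a)]
\item If $\kappa$ is uncountable or $\lambda$ is singular, then $\square_{\lambda,<\cf\lambda}$ fails.
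\item If $\cf\lambda\le\cf\kappa$, then $\square_{\lambda,\lambda}$ fails.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{sakai}
Assume $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ with $\kappa$ uncountable. Then $\square_{\lambda,\kappa}$ fails unless $\cf\kappa<\cf\lambda\le\kappa$. In particular it fails if one of $\kappa$ and $\lambda$ is regular.
\end{corollary}

\begin{proof}
Use (a) if $\cf\lambda>\kappa$, and (b) if $\cf\lambda\le\cf\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}(a)]
Suppose that $\vec\cC$ is a $\square_{\lambda,<\cf\lambda}$-sequence. Let $M$ be a Chang structure with $\vec\cC\in M$, and fix $C\in\cC_\delta$. All proper initial segments of $C$ have size less than $\lambda$.

\begin{claim}\label{bounded}
The set $M\cap\Lim C$ is bounded in $\delta$.
\end{claim}

\begin{proof}
For $\alpha\in M\cap\Lim C$, let $Y=\bigcup\{c\in\cC_\alpha:|c|<\lambda\}$. Then $Y\in M$ and $C\cap\alpha\subseteq Y$. Also $|Y|<\lambda$, since $|\cC_\alpha|<\cf\lambda$. By Lemma \ref{catch} this is impossible for large $\alpha$.
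\end{proof}

The next claim uses an idea from \cite{NS}.

\begin{claim}\label{family}
For unboundedly many $\alpha\in\Lim C\cap\Lim(M\cap\delta)$ there is a family $X\in M$ of sets of ordinals with $|X|<\lambda$ and $C\cap\alpha\in X$.
\end{claim}

\begin{proof}
The set $\Lim C\cap\Lim(M\cap\delta)$ is a club in $\delta$, and each of its elements satisfies $\sup(M\cap\alpha\up)=\alpha$. Unboundedly many of them satisfy $\cf(\alpha\up)<\lambda$. This is automatic if $\lambda$ is singular. If $\lambda$ is regular and $\cf(\alpha\up)=\lambda$, then an increasing cofinal map $\lambda\to\alpha\up$ in $M$ shows that $\cf\alpha=\cf(\sup(M\cap\lambda))$. But in this case $\cf\delta=\kappa^+\ge\omega_2$, so the club has unboundedly many points of cofinality $\omega$ and of cofinality $\omega_1$, and one of these differs from $\cf(\sup(M\cap\lambda))$.

Given such an $\alpha$, let $E\in M$ be cofinal in $\alpha\up$ with $|E|<\lambda$. By elementarity $E\cap M$ is cofinal in $\alpha$, so $\alpha\in\overline E$. Let $X$ be the union of the families $\cC_\xi$ for limit $\xi\in\overline E$. Then $X\in M$ and $C\cap\alpha\in X$. If $\lambda$ is regular, then $|X|<\lambda$ by regularity. If $\lambda$ is singular, then $|X|\le|E|\cdot\cf\lambda<\lambda$.
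\end{proof}

Fix $\beta_0<\delta$ with $M\cap\Lim C\subseteq\beta_0$, and let $A=C\setminus\beta_0$. Take $\alpha$ and $X$ as in Claim \ref{family}, with $\alpha$ large enough for Lemma \ref{catch} applied to $A$. Let $Y$ be the closure of $\{\alpha\up\}$ under the operations
\[
\beta\mapsto\sup(c\cap\beta),\qquad c\in X.
\]
Then $Y\in M$ and $|Y|<\lambda$. We reach a contradiction by showing that $Y$ catches every $\gamma\in A\cap\alpha$.

Since $\gamma\up<\alpha\le\alpha\up\in Y$, there is a least element $\beta$ of $Y$ strictly above $\gamma\up$. It belongs to $M$ and lies between $\beta_0$ and $\delta$, so it is not a limit point of $C$. Hence $\beta'=\sup(C\cap\alpha\cap\beta)$ satisfies $\gamma\le\beta'<\beta$. As $C\cap\alpha\in X$, we have $\beta'\in Y$. The minimality of $\beta$ now gives $\beta'\le\gamma\up$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}(b)]
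Here $\lambda$ is singular. Suppose that $\square_{\lambda,\lambda}$ holds. Then so does Shelah's principle $\mathrm{ADS}_\lambda$ (see \cite{CFM}): there are cofinal sets $A_\alpha\subseteq\lambda$ of order type $\cf\lambda$, for $\alpha<\lambda^+$, and functions $f_\beta\colon\beta\to\lambda$, for $\beta<\lambda^+$, such that for each $\beta$ the sets $A_\alpha\setminus f_\beta(\alpha)$ with $\alpha<\beta$ are pairwise disjoint. Let $M$ be a Chang structure containing both sequences.

Suppose first that $M\cap\lambda$ is unbounded in $\lambda$. Then the sets $M\cap A_\alpha\setminus f_\delta(\alpha)$, for $\alpha\in M\cap\delta$, are $\kappa^+$ many disjoint nonempty subsets of $M\cap\lambda$. This is impossible.

Otherwise $M\cap\cf\lambda$ is bounded in $\cf\lambda$, so $|M\cap A_\alpha|<\cf\lambda\le\cf\kappa$ for all $\alpha\in M\cap\delta$. Write $M\cap\lambda$ as an increasing union of $\cf\kappa$ sets of size less than $\kappa$. One of these sets, say $Z$, contains $M\cap A_\alpha$ for $\kappa^+$ many $\alpha\in M\cap\delta$. Choose $\beta\in M\cap\delta$ above $\kappa$ many such $\alpha$. Since $f_\beta\in M$, the corresponding sets $M\cap A_\alpha\setminus f_\beta(\alpha)$ are nonempty. They are $\kappa$ many disjoint subsets of $Z$, which is again impossible.
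\end{proof}

The general incompatibility theorem of \cite{NS} refutes $\square_{\lambda,\tau}$ when $\kappa$ is uncountable, $\tau\le\kappa$, and the Chang structures can be taken to contain $\tau$ as a subset. It is covered by the above. If $\tau<\cf\lambda$ then part (a) applies. If $\tau\ge\cf\lambda$ then $M\cap\lambda$ is unbounded in $\lambda$, and the first case in the proof of (b) refutes $\square_{\lambda,\lambda}$.

\section{The Consistency of Higher Chang's Conjectures and $\square_{\lambda,\cf\lambda}$ for Singular $\lambda$}
\label{sec:sharp}

\subsection{The Poset}

Suppose that $\omega<\theta=\cf\lambda<\lambda$, and fix an increasing sequence $\langle\lambda_i:i<\theta\rangle$ of regular uncountable cardinals cofinal in $\lambda$. We use a version $\bI$ of the indexed square forcing of Cummings, Foreman and Magidor \cite{CFM}. A condition $p$ consists of a limit ordinal $\ell(p)<\lambda^+$ and, for each limit $\alpha\le\ell(p)$, an index $i(\alpha)<\theta$ and sets $C_{\alpha,i}$ for $i(\alpha)\le i<\theta$. Write $\beta<_i\alpha$ if $i\ge i(\alpha)$ and $\beta\in\Lim C_{\alpha,i}$. We require:
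\begin{enumerate}[(1)]
\item $C_{\alpha,i}$ is a club in $\alpha$ of order type less than $\lambda_i$.
\item If $\beta<_i\alpha$, then $i\ge i(\beta)$ and $C_{\beta,i}=C_{\alpha,i}\cap\beta$.
\item If $\beta<\alpha\le\ell(p)$ are limits, then $\beta<_i\alpha$ for all sufficiently large $i<\theta$.
\end{enumerate}
The ordering is end-extension. By (2), each relation $<_i$ is transitive. Every condition has a proper extension: with $\ell=\ell(p)$, put $i(\ell+\omega)=i(\ell)$ and $C_{\ell+\omega,i}=C_{\ell,i}\cup[\ell,\ell+\omega)$.

\begin{defn}
A \emph{guide} of length $\delta$ is a sequence $\vec c=\langle c_\xi:\xi<\delta\text{ limit}\rangle$ such that $c_\xi$ is a club in $\xi$ of order type less than $\lambda$, and $c_\zeta=c_\xi\cap\zeta$ for all $\zeta\in\Lim c_\xi$.
\end{defn}

\begin{lem}\label{guided}
Let $\vec c$ be a guide of length $\delta<\lambda^+$, let $p\in\bI$, and let $D_\xi\subseteq\bI$ be dense and open for $\xi<\delta$. There is a strictly descending sequence $\langle p_\xi:\xi<\delta\rangle$ with $p_0=p$ and $p_{\xi+1}\in D_\xi$ whenever $\xi+1<\delta$. Moreover, $p_\xi$ is definable from $\xi$, $p$, $\vec c\res(\xi+1)$, $\langle D_\zeta:\zeta<\xi\rangle$, $\langle\lambda_i:i<\theta\rangle$ and a fixed well-ordering of $H(\lambda^+)$.
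\end{lem}

\begin{proof}
All choices are made using the well-ordering. Write $\ell_\xi=\ell(p_\xi)$. At successor steps take a proper extension in the given dense set. For limit $\xi$, let $i_\xi$ be least with $\otp c_\xi<\lambda_{i_\xi}$. We set $\ell_\xi=\sup_{\zeta<\xi}\ell_\zeta$ and $i(\ell_\xi)=i_\xi$, and define the top clubs so that
\[
\ell_\zeta<_i\ell_\xi\quad\text{for all }\zeta\in\Lim c_\xi\text{ and }i\ge i_\xi.\tag{$*$}
\]
Note that $i_\zeta\le i_\xi$ for $\zeta\in\Lim c_\xi$.

If $\Lim c_\xi$ is unbounded in $\xi$, let $C_{\ell_\xi,i}=\bigcup_{\zeta\in\Lim c_\xi}C_{\ell_\zeta,i}$ for $i\ge i_\xi$. By $(*)$ at earlier stages, this is the union of a chain under end-extension. Its order type is below $\lambda_i$ because $\lambda_i$ is regular and $\otp c_\xi<\lambda_i$.

Otherwise $\cf\xi=\omega$. Choose an increasing sequence $\langle\xi_n:n<\omega\rangle$ cofinal in $\xi$, with $\xi_0=\max\Lim c_\xi$ if $\Lim c_\xi\ne\emptyset$. Since $\theta$ is regular and uncountable, there is $i'\in[i_\xi,\theta)$ such that $\ell_{\xi_n}<_i\ell_{\xi_{n+1}}$ for all $n$ and all $i\ge i'$. Put
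\[
C_{\ell_\xi,i}=
\begin{cases}
\bigcup_{n<\omega}C_{\ell_{\xi_n},i}&\text{if }i\ge i',\\
C_{\ell_{\xi_0},i}\cup\{\ell_{\xi_n}:n<\omega\}&\text{if }i_\xi\le i<i',
\end{cases}
\]
omitting $C_{\ell_{\xi_0},i}$ from the second line if $\Lim c_\xi=\emptyset$.

In both cases (1), (2) and $(*)$ hold by construction. For cofinally many $\zeta<\xi$ we have $\ell_\zeta<_i\ell_\xi$ for all large $i$, so (3) follows from transitivity.
\end{proof}

Taking $c_\xi=\xi$, we see that the intersection of fewer than $\lambda$ dense open subsets of $\bI$ is dense. Since $\lambda$ is singular, the same holds for $\lambda$ many. Thus $\bI$ adds no $\lambda$-sequences. As in Section \ref{sec:poset}, the generic sequence has length $\lambda^+$. The families $\cC_\alpha=\{C_{\alpha,i}:i(\alpha)\le i<\theta\}$ then witness $\square_{\lambda,\theta}$.

\begin{lem}\label{master}
Let $p\in\bI$, let $\dot h$ name a function $(\lambda^+)^{<\omega}\to\lambda^+$, and let $N\prec H(\chi)$ contain $\langle\lambda_i:i<\theta\rangle$, $p$ and $\dot h$. Suppose that $N\cap\lambda$ is bounded in $\lambda$, that $\delta=\sup(N\cap\lambda^+)<\lambda^+$, and that there is a guide $\vec c$ of length $\delta$ with $\vec c\res\beta\in N$ for cofinally many $\beta<\delta$. Then some extension of $p$ forces that $N\cap\lambda^+$ is closed under $\dot h$.
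\end{lem}

\begin{proof}
Let $D_\xi$ be the dense open set of conditions which decide $\dot h\res\xi^{<\omega}$. Apply Lemma \ref{guided}, using a well-ordering in $N$. For $\xi\in N\cap\delta$ we get $p_\xi\in N$. So any lower bound for these conditions forces that $N\cap\lambda^+$ is closed under $\dot h$.

The ordinals $\ell_\xi$ for $\xi\in N\cap\delta$ lie in $N$ and are cofinal in $\delta$. The set $N\cap\theta$ is bounded in $\theta$, and $\cf\delta<\lambda$. Fix $i^*<\theta$ with $N\cap\theta\subseteq i^*$ and $\cf\delta<\lambda_{i^*}$. By (3) and elementarity, $\ell_\zeta<_i\ell_\xi$ for all $\zeta<\xi$ in $N\cap\delta$ and all $i\ge i^*$. We therefore obtain a lower bound by adding to the union of the conditions a top level with $i(\delta)=i^*$ and $C_{\delta,i}=\bigcup_{\xi\in N\cap\delta}C_{\ell_\xi,i}$.
\end{proof}

\subsection{The Proof}

Recall that $\theta_0$ is \emph{3-huge} if it is the critical point of an elementary $j\colon V\to W$ such that $W$ is transitive and closed under $\theta_3$-sequences, where $\theta_{n+1}=j(\theta_n)$.

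\begin{theorem}\label{sharp}
Assume GCH, and let $\rho$ be an infinite regular cardinal below a 3-huge cardinal. Then each of the following holds in some forcing extension with no new sequences of length less than $\rho$.
\begin{enumerate}[(a)]
\item For $\lambda=\aleph_{\rho^{++}}$, both $(\lambda^+,\lambda)\chang(\rho^+,\rho)$ and $\square_{\lambda,\cf\lambda}$ hold.
\item There are cardinals $\kappa<\lambda$ with $\cf\kappa=\rho$ and $\cf\lambda=\rho^+<\kappa$ for which both $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ and $\square_{\lambda,\cf\lambda}$ hold.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{exception}
Relative to GCH and a 3-huge cardinal, it is consistent that $(\lambda^+,\lambda)\chang(\kappa^+,\kappa)$ and $\square_{\lambda,\omega_1}$ hold for some uncountable $\kappa<\lambda$.
\end{corollary}

\begin{proof}
Take $\rho=\omega$ in (b).
\end{proof}

Eskew and Hayut \cite{EH2} used a 3-huge cardinal to obtain a transfer property with $\cf\lambda<\kappa$, without the square. Our choice of cardinals for (b) is similar to theirs.

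\begin{proof}[Proof of Theorem \ref{sharp}]
Let $j\colon V\to W$ be a 3-huge embedding with $\rho<\theta_0$, and put $\theta=\theta_1$. The cardinal $\theta_0$ is supercompact in $V_{\theta_1}$, and $V_{\theta_0}\prec V_{\theta_1}\prec V_{\theta_2}$. So each of these models has unboundedly many supercompact cardinals. Fix $\sigma\in(\theta,\theta_2)$ which is supercompact in $V_{\theta_2}$. We treat the two parts together, setting
\begin{align*}
\text{(a)}\quad&\kappa=\theta_0^{+\theta_0},&&\bR=\bJ_\kappa*\Col(\rho,\kappa)*\Col(\kappa^+,{<}\theta),\\
\text{(b)}\quad&\kappa=\sigma^{+\theta_0},&&\bR=\bJ_\kappa*\Col(\rho,{<}\theta).
\end{align*}
In both cases let $\lambda=j(\kappa)$. This is a singular strong limit cardinal of cofinality $\theta$, and $|\bR|<\lambda<\theta_3$. The poset $\bR$ preserves $\kappa^+$ and the regularity of $\theta$. In case (a) it forces $|\kappa|=\rho$, $\theta=\rho^{++}$ and $\lambda=\aleph_\theta$. In case (b) it preserves $\kappa$ and forces $\theta=\rho^+$ and $\cf\kappa=\rho$. It therefore suffices to show that $\bR*\dot\bI$ forces $(\lambda^+,\lambda)\chang(|\kappa|^+,|\kappa|)$. Here $\dot\bI$ is defined from a ground model sequence $\langle\lambda_i:i<\theta\rangle$ of regular cardinals above $|\bR|$.

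Fix $(r,\dot p)\in\bR*\dot\bI$ and a name $\dot h$ for a function $(\lambda^+)^{<\omega}\to\lambda^+$. Let $z$ be a tuple listing these, $\bR*\dot\bI$, $\langle\lambda_i:i<\theta\rangle$, $\kappa$ and $\sigma$.

\begin{claim}\label{reflect}
There are $M\prec H(\chi)$ with $z\in M$ and an elementary $e\colon H(\kappa^+)\to H(\lambda^+)$ with range $M\cap H(\lambda^+)$, such that $e(\kappa)=\lambda$, $e(\theta_0)=\theta_1$, and in case (b) also $e(\theta_1)=\theta_2$.
\end{claim}

\begin{proof}
Take $X\prec H(\chi)$ of size $\lambda^+$ with $H(\lambda^+)\cup\{z\}\subseteq X$. By the closure of $W$, both $j[X]$ and $j\res H(\lambda^+)$ belong to $W$, and $j(H(\kappa^+))=H(\lambda^+)$. They witness in $W$ the image under $j$ of the statement of the claim. The claim follows by elementarity.
\end{proof}

Fix such $M$ and $e$, and let $\delta=\sup(M\cap\lambda^+)<\lambda^+$. Since $|M\cap\theta|=\theta_0$, the set $M\cap\theta$ is bounded in $\theta$.

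\begin{claim}\label{sup}
Some extension of $r$ forces $\sup(M[\dot G]\cap\theta)=\sup(M\cap\theta)$.
\end{claim}

\begin{proof}
In case (a) the poset $\bR$ has the $\theta$-c.c., so $r$ itself forces this. In case (b) the second step of $\bR$ has the $\theta$-c.c. So it is enough to extend the first component $r_0$ of $r$ to a condition which decides, with a value in $M$, every $\bJ_\kappa$-name in $M$ for an ordinal below $\theta$.

Let $\mathcal D$ be the set of dense open subsets of $\bJ_\kappa$. As $|\mathcal D|<\theta_2$, there is a fine $\sigma$-complete ultrafilter $U\in M$ on $[\mathcal D]^{<\sigma}$. Since $|U|<\theta_2$ and $|M\cap\theta_2|=\theta$, we have $|U\cap M|<\sigma$. By the distributivity of $\bJ_\kappa$, there is a function $x\mapsto q_x$ in $M$ such that, for each $x\in[\mathcal D]^{<\sigma}$, the condition $q_x$ extends $r_0$ and lies in every member of $x$.

Let $\dot\alpha\in M$ name an ordinal below $\theta$. By fineness, $q_x$ decides $\dot\alpha$ for $U$-almost all $x$. As $\theta<\sigma$, there is a single $\alpha$ with $\{x:q_x\forces\dot\alpha=\check\alpha\}\in U$. Both $\alpha$ and this set belong to $M$. Thus for any $x\in\bigcap(U\cap M)$, the condition $q_x$ is as required.
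\end{proof}

Let $G\subseteq\bR$ be generic and contain a condition as in Claim \ref{sup}, and put $N=M[G]\prec H(\chi)^{V[G]}$. Since $\langle\lambda_i:i<\theta\rangle\in M$, we have $\sup(N\cap\lambda)=\sup(M\cap\lambda)<\lambda$. Since $|\bR|<\lambda$, we have $\sup(N\cap\lambda^+)=\delta$.

Each element of $N\cap\lambda$ lies below some $\nu\in M\cap\lambda$, so it has a name in $M$ given by a function from an antichain of $\bR$ into $\nu$. As $\lambda$ is a strong limit in $V$, there are only $\lambda$ functions from antichains of $\bR$ into bounded subsets of $\lambda$, and $M$ contains at most $\kappa$ of them. Hence $|N\cap\lambda|=|\kappa|$. It follows that $|N\cap\lambda^+|\le|\kappa|^+$, and equality holds because $M\cap\lambda^+$ has order type $\kappa^+$.

It remains to find a guide. The generic for $\bJ_\kappa$ gives a $\square_\kappa$-sequence. Since $\kappa$ is singular in the extension by $\bJ_\kappa$, the usual modification yields there a $\square_\kappa$-sequence $\vec d$ whose clubs all have order type less than $\kappa$. The proper initial segments of $\vec d$ lie in $H(\kappa^+)^V$, because $\bJ_\kappa$ adds no $\kappa$-sequences. So
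\[
\vec c=\bigcup_{\beta<\kappa^+}e(\vec d\res\beta)
\]
is a guide of length $\delta$, and $\vec c\res e(\beta)\in M\subseteq N$ for all $\beta<\kappa^+$. By Lemma \ref{master} in $V[G]$, some extension of $\dot p^G$ forces that $N\cap\lambda^+$ is closed under $\dot h$. As $(r,\dot p)$ and $\dot h$ were arbitrary, this proves the theorem.
\end{proof}

\end{document}
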